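\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{conv}[thrm]{Convention}
\numberwithin{equation}{section}
\newcommand{\LC}{\nabla^g}
\newcommand{\Rb}{\mathsf R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\begin{center}
{\Large\bf Curvature identities and rigidity of compact\\[2pt] generalized Ricci solitons in dimension three}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
It is shown that on a compact 3-dimensional steady generalized Ricci soliton with non-zero torsion the second symmetric function of the curvature operator of the torsion connection changes sign, unless the universal cover belongs to the known family on the 3-sphere. The same family is the equality case of two integral inequalities which hold on every such soliton. It also contains all solitons for which the gradient of the potential is an eigenvector of the Riemannian Ricci tensor. A Codazzi tensor yields a further characterization in terms of the determinant of the curvature operator. No symmetry is assumed. The classification without any curvature hypothesis is not achieved.
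\end{abstract}

\tableofcontents

\section{Introduction}

A Riemannian metric $g$, a closed 3-form $T$ and a function $f$ constitute the bosonic data of a two-dimensional sigma model. Their one-loop renormalization is governed by the generalized Ricci flow, see \cite{GFS}. The self-similar solutions of steady gradient type are described by the system
\begin{equation}\label{sol}
Ric^g-\frac14T^2+\Hess f=0,\qquad \delta T+df\lrcorner T=0,\qquad dT=0,
\end{equation}
where $T^2_{ij}=T_{iab}T_{jab}$. On a compact manifold every steady soliton is of this type \cite{OSW}, \cite[Chapter~6]{GFS}. A solution of \eqref{sol} with $T\not\equiv0$ will be called simply a \emph{soliton}.

Compact steady Ricci solitons are Ricci flat. In contrast, \eqref{sol} has compact solutions with non-constant $f$ already in dimension three. This was proved by Streets in his study of pluriclosed solitons on Hopf surfaces \cite{St1}, see also \cite{SU}. The known examples have cohomogeneity one. In the coordinates $(\cos t\,e^{i\phi},\sin t\,e^{i\psi})$ on $S^3$ consider
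\begin{equation}\label{std}
\begin{gathered}
g=L^2\Big(dt^2+\frac{\sin^2t\,d\psi^2+a^2\cos^2t\,d\phi^2}{w}\Big),\qquad T=\frac{2a}{Lw}\,vol_g,\\
f=-\log w,\qquad w=\cos^2t+a^2\sin^2t,\qquad a\ge1,\quad L>0.
\end{gathered}
\end{equation}
In physics these backgrounds appear as the current-current deformations of the $SU(2)$ Wess--Zumino--Witten model \cite{HS,GK}. The value $a=1$ gives the round sphere with its flat Cartan connection. We say that a 3-dimensional soliton is \emph{standard} if its universal cover is one of the spaces \eqref{std}, up to an additive constant in $f$.

It is an open problem whether every compact 3-dimensional soliton is standard. Restrictions on the topology of low-dimensional solitons are obtained in \cite{St2}, and solitons on compact complex surfaces are investigated in \cite{St1,SU,ZZ}. Complete 3-dimensional solitons with $SO(3)$ symmetry are studied in \cite{PR,WC} and those with cylindrical symmetry in \cite{PC}. The purpose of this paper is to obtain rigidity from curvature conditions alone, with neither a group action nor a complex structure given in advance.

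Let $\nabla$ be the metric connection with torsion $T$. Denote by $Ric$ and $Scal$ its Ricci tensor and scalar curvature, and by $\Rb:\Lambda^2\to\Lambda^2$ its curvature operator. In dimension three $\Rb$ is a $3\times3$ matrix, not symmetric in general, and its second symmetric function is
\[
\sigma_2(\Rb)=\frac14\big(Scal^2-2Ric_{ij}Ric_{ji}\big).
\]
We find in Proposition~\ref{key} that $\sigma_2(\Rb)$ is a weighted Laplacian of an explicit function of the scalar curvature and the torsion. This leads to our main result.

\begin{thrm}\label{main}
Let $(M,g,T,f)$ be a compact 3-dimensional soliton. The following conditions are equivalent:
\begin{itemize}
\item[a)] The soliton is standard;
\item[b)] The function $\sigma_2(\Rb)$ does not change sign;
\item[c)] The level surfaces of $f$ have Gauss curvature $K\le0$ wherever $df\ne0$;
\item[d)] The gradient of $f$ is an eigenvector of $Ric^g$ wherever $df\neq0$;
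\item[e)] The Riemannian scalar curvature and the norm of the torsion are functionally dependent, $dScal^g\wedge d\|T\|^2=0$;
\item[f)] There are constants $\mu,c$ such that $\Delta_f\|T\|^{-1}+\mu\|T\|^{-1}=c$;
\item[g)] The function $(7\|T\|^2-12Scal^g)/\|T\|$ is constant.
\end{itemize}
If they hold then $\sigma_2(\Rb)$ and $K$ vanish identically.
\end{thrm}

Conditions b) and c) have integral counterparts which need no hypothesis.

\begin{thrm}\label{ineq}
Every compact 3-dimensional soliton satisfies
\[
\int_M\frac{7\|T\|^2-12Scal^g}{\|T\|}\,\sigma_2(\Rb)\ \ge0,\qquad
\int_{\{df\neq0\}}K\,\big\|d\|T\|^{-1}\big\|^2\ \ge0.
\]
In each case equality holds exactly when the soliton is standard.
\end{thrm}

We show in Proposition~\ref{cod} that a 3-dimensional soliton carries a natural Codazzi tensor. Its Weitzenb\"ock formula controls the third symmetric function of the curvature operator, which vanishes on the standard solitons.

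\begin{thrm}\label{det}
Let $(M,g,T,f)$ be a compact 3-dimensional soliton with
\[
\det\Rb\le0,\qquad \max\|T\|<\frac{17}2\min\|T\|.
\]
Then it is standard.
\end{thrm}

Two consequences of Theorem~\ref{main} are the following.

\begin{cor}\label{cflat}
If a compact 3-dimensional soliton is locally conformally flat or has constant Riemannian scalar curvature, then it has constant sectional curvature and its torsion connection is flat.
\end{cor}

\begin{cor}\label{four}
Let $(M,g,T,f)$ be a compact oriented 4-dimensional soliton. Suppose that $Scal^2-2Ric_{ij}Ric_{ji}$ does not change sign, or that one of the conditions d)--g) of Theorem~\ref{main} holds. Then the universal cover is the product of a line and one of the spaces \eqref{std}.
\end{cor}

\begin{rmrk}
These results do not settle the classification problem, since we do not know whether the conditions of Theorem~\ref{main} hold automatically. They show that on any new example $\sigma_2(\Rb)$ takes both signs, some level surface of $f$ has a point of positive curvature, and $Scal^g$ and $\|T\|$ are independent on a non-empty open set.
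\end{rmrk}

\begin{conv}
Manifolds are connected. Vectors and 1-forms are identified by the metric, components refer to orthonormal frames, and $\|T\|^2=T_{ijk}T_{ijk}$. The operators $\Hess$, $\dv$ and $\Delta=\tr\Hess$ belong to the Levi-Civita connection $\LC$, and $\Delta_fh=\Delta h-g(df,dh)$. Integrals are taken with respect to the Riemannian volume.
\end{conv}

\section{Preliminaries}

Here we fix the curvature conventions and write the system \eqref{sol} in dimension three.

\subsection{The curvature of the torsion connection}

The torsion connection is $\nabla=\LC+\frac12T$. We put $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, $R_{ijkl}=g(R(e_i,e_j)e_k,e_l)$ and $Ric_{jk}=R_{ijki}$. By \cite[Section~2]{FI},
\begin{equation}\label{ric}
Ric=Ric^g-\frac12\delta T-\frac14T^2.
\end{equation}
In dimension three the curvature operator is given by $R_{ijkl}=-\epsilon_{ijp}\epsilon_{klq}\Rb_{pq}$, so that $\Rb(n,n)$ is the sectional curvature of the plane orthogonal to a unit vector $n$. One contraction gives
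\begin{equation}\label{op}
\Rb_{ij}=\frac12Scal\,\delta_{ij}-Ric_{ji}.
\end{equation}

\subsection{The soliton equations in dimension three}

Write locally $T=2b\,vol_g$. Then $T^2=8b^2g$, $\|T\|^2=24b^2$, and \eqref{sol} becomes
\begin{equation}\label{sol3}
Ric^g+\Hess f=2b^2g,\qquad db=b\,df.
\end{equation}
Hence $T$ has no zeros. We orient $M$ so that $b>0$, and then $b$ is a constant multiple of $e^f$. Set
\[
\nu=df,\qquad W=\|df\|^2,\qquad u=\frac1b.
\]
The trace of \eqref{sol3} is $Scal^g=6b^2-\Delta f$. Its divergence, together with the contracted Bianchi identity, gives
\begin{equation}\label{bia}
\frac12\,d\Delta f=-Ric^g(\nu)-2b^2\nu=\Hess f(\nu)-4b^2\nu.
\end{equation}
Thus there is a constant $\lambda$ with
\begin{equation}\label{lam}
\Delta_ff=\Delta f-W=\lambda-4b^2.
\end{equation}
If $M$ is compact, integration against $e^{-f}$ shows that $\lambda>0$.

In harmonic coordinates, \eqref{sol3} and \eqref{lam} form an analytic system for $(g,f)$ whose principal symbol is triangular with Laplace operators on the diagonal. It is elliptic, so $g$ and $f$ are real analytic \cite{DK,Mor}.

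\section{Curvature identities on a 3-dimensional soliton}

We introduce a function $Q$ and a symmetric tensor $P$ by
\begin{equation}\label{QP}
Q=\frac{W+4b^2+\lambda}{2b}=4b+\frac{\Delta f}{2b},\qquad bP=\Hess f-\frac12\Delta f\,g,
\end{equation}
and we write $q=g(\nu,dQ)$. The definitions and \eqref{lam} give
\begin{equation}\label{scal}
\begin{gathered}
W=2bQ-4b^2-\lambda,\qquad \Delta f=2bQ-8b^2,\qquad Scal^g=14b^2-2bQ,\\
\Delta_fu=u(W-\Delta_ff)=2Q-2\lambda u.
\end{gathered}
\end{equation}
In particular, the function in Theorem~\ref{main} g) equals $\sqrt{24}\,Q$.

From \eqref{ric}, \eqref{op} and \eqref{sol} we get
\[
\Rb_{ij}=b\,(P_{ij}+\epsilon_{ijk}\nu_k).
\]
Put $s_k=b^{-k}\sigma_k(\Rb)$, so that $\det\Rb=b^3s_3$. Then
\begin{equation}\label{sk}
s_1=\tr P=4b-Q,\qquad s_2=\sigma_2(P)+W,\qquad s_3=\det P+P(\nu,\nu).
\end{equation}
We also have $\Hess f=b(P-s_1g)$, $\Delta f=-2bs_1$ and
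\begin{equation}\label{sig2}
\sigma_2(\Rb)=\frac14(\Delta f)^2-\frac12\|\Hess f\|^2+b^2W.
\end{equation}
By \eqref{sol3}, the Riemannian sectional curvature of the plane orthogonal to a unit vector $n$ is
\begin{equation}\label{sec}
\frac12Scal^g-Ric^g(n,n)=b^2+bP(n,n).
\end{equation}

The next three identities are the basis of the paper.

\begin{prop}\label{key}
On a 3-dimensional soliton one has
\begin{gather}
dQ=P(\nu),\label{dQ}\\
\dv(b\,dQ)=-2\sigma_2(\Rb)=-2b^2s_2.\label{divQ}
\end{gather}
Where $df\ne0$, the Gauss curvature of the level surfaces of $f$ satisfies
\begin{equation}\label{gauss}
KW=-\frac b2\,\Delta_fQ+\frac{b^2}{W}\|dQ\|^2.
\end{equation}
\end{prop}

\begin{proof}
Differentiate the first expression for $Q$ in \eqref{QP} to get
\[
b\,dQ=\Hess f(\nu)+(4b^2-bQ)\nu=\Hess f(\nu)-\frac12\Delta f\,\nu.
\]
This is \eqref{dQ}. Taking the divergence and applying \eqref{bia}, we find
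\begin{align*}
\dv(b\,dQ)&=\|\Hess f\|^2-\frac12(\Delta f)^2+Ric^g(\nu,\nu)+\frac12g(d\Delta f,\nu)\\
&=\|\Hess f\|^2-\frac12(\Delta f)^2-2b^2W.
\end{align*}
Now \eqref{divQ} follows from \eqref{sig2}.

Let $n=\nu/\sqrt W$ and $y=bP(n)=b\,dQ/\sqrt W$. Decompose $y=y_nn+y^\perp$. The normal component of $\Hess f$ is $\frac12\Delta f+y_n$ and its mixed component is $y^\perp$. Therefore its restriction $h$ to the level surface satisfies
\[
\tr h=\frac12\Delta f-y_n,\qquad \|h\|^2=\|\Hess f\|^2-\Big(\frac12\Delta f+y_n\Big)^2-2\|y^\perp\|^2.
\]
Using \eqref{sig2} we obtain
\begin{equation}\label{deth}
\det h=\sigma_2(\Rb)-b^2W+\|y\|^2.
\end{equation}
The second fundamental form of the level surface is $h/\sqrt W$. The Gauss equation and \eqref{sec} yield
\[
KW=W(b^2+y_n)+\det h=bq+\sigma_2(\Rb)+\frac{b^2}W\|dQ\|^2.
\]
By \eqref{divQ} we have $\sigma_2(\Rb)=-\frac b2(\Delta_fQ+2q)$, and \eqref{gauss} follows.
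\end{proof}

\subsection{Example}\label{ex}

We verify that \eqref{std} is a soliton with constant $Q$. By scaling we may take $L=1$, so that $b=a/w$. Write $s=\sin t$ and $c=\cos t$. The principal curvatures of the tori $t=const.$ are
\[
\kappa_1=\frac{c}{sw},\qquad \kappa_2=-\frac{a^2s}{cw},\qquad \kappa_1+\kappa_2-f'=\frac{(sc)'}{sc}.
\]
The tensor $Ric^g+\Hess f$ is diagonal. Its tangential and normal entries are
\[
-\frac{(sc\,\kappa_i)'}{sc}=\frac{2a^2}{w^2},\qquad
\frac1{s^2c^2}-\kappa_1^2-\kappa_2^2=\frac{2a^2}{w^2},
\]
so \eqref{sol3} holds. Moreover, $\Delta_ff=4-4b^2$ and $W=4(w-1)(a^2-w)/w^2$. For general $L$ this gives
\begin{equation}\label{par}
\lambda=\frac4{L^2},\qquad Q=\frac2L\Big(a+\frac1a\Big),\qquad b(S^3)=\Big[\frac1{aL},\frac aL\Big].
\end{equation}

\section{Proof of Theorem~\ref{main} and Theorem~\ref{ineq}}

We first describe the metric near a regular point of $f$ under condition d).

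\begin{lemma}\label{loc}
Suppose that $dQ\wedge df=0$ and $df\neq0$ near a point $x$. Then near $x$ the principal curvatures $\kappa_1,\kappa_2$ and the Gauss curvature of the level surfaces are functions of $f$. Define $t$ by $dt=df/\sqrt W$.
\begin{itemize}
\item[i)] If $\kappa_1\ne\kappa_2$ at $x$, then near $x$ we have $K=0$ and
\[
g=dt^2+A_1(t)^2dx_1^2+A_2(t)^2dx_2^2,\qquad A_i'=\kappa_iA_i.
\]
\item[ii)] If $\kappa_1=\kappa_2$ near $x$, then $g=dt^2+r(t)^2g_0$ near $x$, where $g_0$ has constant curvature.
\end{itemize}
\end{lemma}

\begin{proof}
Near $x$ the function $Q$ depends only on $f$. By \eqref{scal} the same is true of $W$ and $\Delta f$, and then of $\sigma_2(\Rb)$ because of \eqref{divQ}. The formulas for $\tr h$, $\det h$ and $K$ in the proof of Proposition~\ref{key} give the first assertion. The function $t$ has unit gradient $n$, so $g=dt^2+g_t$ with $\partial_tg_t=2g_t(S\,\cdot,\cdot)$, where $S$ is the shape operator. This proves ii).

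Let $\kappa_1\neq\kappa_2$ and let $e_1,e_2$ be unit principal vectors. By \eqref{dQ} the vector $n$ is an eigenvector of $\Hess f$. Hence $\Hess f$ and $Ric^g$ are diagonal in the frame $e_1,e_2,n$, and so is the Riemannian curvature operator. The Codazzi equation of a level surface therefore says that $S$ is a Codazzi tensor. Its eigenvalues are constant and distinct, so $e_1,e_2$ are parallel for the induced metric. In particular, $K=0$.

The off-diagonal entry of the Riccati equation $\LC_nS+S^2+R^g(\cdot,n)n=0$ is $(\kappa_1-\kappa_2)g(\LC_ne_1,e_2)=0$. Thus $\LC_ne_i=0$ and $[n,e_i]=-\kappa_ie_i$. It follows that $n$, $A_1e_1$ and $A_2e_2$ commute, which proves i).
\end{proof}

The spherical case is excluded by a monotone quantity. A function with the derivative \eqref{J} below appears in the work of Womack and Cochran on $SO(3)$-invariant solitons \cite{WC}. We include the computation.

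\begin{lemma}\label{sph}
Let $M$ be a compact 3-dimensional soliton. Suppose that on some open set $g=dt^2+r(t)^2g_0$ and $f=f(t)$, where $g_0$ has curvature one. Then $f$ is constant there.
\end{lemma}

\begin{proof}
Extend a $t$-line to a geodesic $\gamma:\mathbb R\to M$ and regard $f$ and $b$ as functions along $\gamma$. Extend $r$ to $\mathbb R$ as a solution of the linear equation $r''=-\frac12Ric^g(\gamma',\gamma')\,r$. Put $\rho=1-r'^2-b^2r^2$. The tangential and normal parts of \eqref{sol3} are equivalent to
\begin{equation}\label{ode}
rr''=\rho-b^2r^2+f'rr',\qquad r^2f''=2\rho+2f'rr'.
\end{equation}
By analyticity these equations hold on all of $\mathbb R$.

Where $r>0$, the function $m=2r'/r-f'$ obeys
\[
m'=-2b^2-\frac12(m+f')^2.
\]
Since $f'$ is bounded and $b$ is bounded away from zero, we have $m'\le-\varepsilon(1+m^2)$ for some $\varepsilon>0$. Hence the interval of positivity of $r$ containing the initial segment is bounded, say $(t_0,t_1)$, and $r(t_0)=r(t_1)=0$.

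From \eqref{ode} we derive $r\rho'=-2r'\rho-2f'r(1-\rho)$, and consequently
\begin{align*}
\big(e^{-2f}rr'\rho\big)'&=e^{-2f}\big[2\rho^2-\rho+f'rr'(\rho-2)\big],\\
\big(e^{-2f}f'r^2(1-\rho)\big)'&=e^{-2f}\big[2\rho-2\rho^2+f'rr'(4-2\rho)\big].
\end{align*}
Thus $J=e^{-2f}\big(rr'\rho+\frac12f'r^2(1-\rho)\big)$ satisfies
\begin{equation}\label{J}
J'=e^{-2f}\rho^2.
\end{equation}
As $J(t_0)=J(t_1)=0$, we conclude that $\rho=0$ on $(t_0,t_1)$. The formula for $\rho'$ then gives $f'=0$.
\end{proof}

\begin{lemma}\label{const}
A compact 3-dimensional soliton is standard if and only if $Q$ is constant.
\end{lemma}

\begin{proof}
One implication was checked in Section~\ref{ex}. Suppose that $Q$ is constant. If $f$ is constant, then $g$ has constant curvature $b^2$ by \eqref{sol3}, and we are in the case $a=1$.

Otherwise choose a point $x$ with $W>0$. Then $Q>2b+\lambda/(2b)\ge2\sqrt\lambda$, so there are unique $L>0$ and $a>1$ for which $\lambda$ and $Q$ are given by \eqref{par}. The inequality $W>0$ means that $1/(aL)<b<a/L$. Hence the value $b(x)$ is also attained at a regular point of the model \eqref{std}.

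By \eqref{divQ} we have $\sigma_2(\Rb)=0$. The formula for $\tr h$ together with \eqref{deth} gives
\[
\kappa_1+\kappa_2=\frac{bQ-4b^2}{\sqrt W},\qquad \kappa_1\kappa_2=-b^2,\qquad \frac{db}{dt}=b\sqrt W.
\]
In particular $\kappa_1\ne\kappa_2$. The right-hand sides depend only on $b$, $\lambda$ and $Q$. Lemma~\ref{loc} i), applied to $M$ and to the model, provides a local isometry between them which preserves $b$. A local isometry between complete simply connected analytic Riemannian manifolds extends to a global isometry \cite[Chapter~VI, \S6]{KN}. By analyticity the extension preserves $b$. Composing it with $\phi\mapsto-\phi$ if necessary, we may assume that it preserves $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Condition g) says that $Q$ is constant, so a) and g) are equivalent by Lemma~\ref{const}. If $Q$ is constant, then Proposition~\ref{key} and \eqref{scal} give $\sigma_2(\Rb)=0$, $K=0$ and all of b)--f).

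Assume b). Integration of \eqref{divQ} shows that $\sigma_2(\Rb)=0$. Then $\dv(b\,dQ)=0$, and $Q$ is constant.

Assume c). By \eqref{gauss} we have $\Delta_fQ\ge0$ on the closure of $\{df\ne0\}$. Outside this closure $Q$ is locally constant. Thus $\Delta_fQ\geq0$ on $M$, and $Q$ is constant by the maximum principle.

The tensors $Ric^g$ and $P$ have the same eigenvectors. In view of \eqref{dQ} and \eqref{scal}, each of d) and e) is equivalent to $dQ\wedge df=0$. Condition f) makes $Q$ an affine function of $u$, so it implies the same equation.

It remains to show that $dQ\wedge df=0$ implies c). Suppose that $K>0$ near a regular point of $f$. Lemma~\ref{loc} shows that the metric there has the form considered in Lemma~\ref{sph}. Then $df=0$ at that point, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ineq}]
Multiply \eqref{divQ} by $Q$ and integrate to obtain
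\[
\int_MQ\,\sigma_2(\Rb)=\frac12\int_Mb\,\|dQ\|^2.
\]
For the second inequality we may assume that $f$ is not constant. Its critical set then has measure zero by analyticity, and $\|dQ\|^2/W$ is bounded because of \eqref{dQ}. We have $\|du\|^2=u^2W$ and $\int_Mu\,\Delta_fQ=0$. Multiplying \eqref{gauss} by $u^2$ we arrive at
\[
\int_{\{df\ne0\}}K\,\|du\|^2=\int_{\{df\ne0\}}\frac{\|dQ\|^2}W.
\]
Both right-hand sides are non-negative, and each vanishes exactly when $Q$ is constant. Lemma~\ref{const} finishes the proof.
\end{proof}

\section{A Codazzi tensor and the determinant of the curvature}

On a 3-dimensional gradient Ricci soliton the tensor $e^{-f}(Ric^g-\frac12Scal^g\,g)$ is known to be Codazzi, see \cite{CMM}. In the presence of torsion a correction term is needed.

\begin{prop}\label{cod}
On a 3-dimensional soliton the tensor
\[
B=3b\,g-P=\frac1b\Big(Ric^g-\frac12Scal^g\,g\Big)+4b\,g
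\]
is a Codazzi tensor with $\tr B=5b+Q$.
\end{prop}

\begin{proof}
At a given point choose a frame in which $P$ is diagonal, with eigenvalues $p_1,p_2,p_3$. Let $i,j,k$ be distinct, with no summation. By \eqref{sec} the Riemannian curvature operator is diagonal, and the plane $e_k\wedge e_i$ has curvature $K_{ki}=b^2+bp_j$. The Ricci identity for $df$ gives
\begin{align*}
\LC_k(bP)_{ij}-\LC_i(bP)_{kj}&=0,\\
\LC_k(bP)_{ii}-\LC_i(bP)_{ki}&=-K_{ki}\nu_k-\frac12e_k(\Delta f).
\end{align*}
The first equation reads $\LC_kP_{ij}=\LC_iP_{kj}$. By \eqref{scal} and \eqref{dQ} we have $\frac12e_k(\Delta f)=(bQ-8b^2+bp_k)\nu_k$, so the second becomes
\[
b\big(\LC_kP_{ii}-\LC_iP_{ki}\big)=\big(7b^2-b(Q+s_1)\big)\nu_k=3b^2\nu_k.
\]
Since $db=b\nu$, these are the Codazzi equations for $P-3b\,g$.
\end{proof}

Consider the totally symmetric tensor
\[
C_{kij}=-\LC_kB_{ij}+b\,(\nu_k\delta_{ij}+\nu_i\delta_{jk}+\nu_j\delta_{ki}).
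\]
Its trace is $-dQ$. Hence its trace-free part $C^0$ satisfies
\begin{equation}\label{C0}
\|C\|^2=\|C^0\|^2+\frac35\|dQ\|^2.
\end{equation}

\begin{prop}\label{two}
On a compact 3-dimensional soliton the function $\Xi=\|C\|^2-\|dQ\|^2-6bs_3$ satisfies
\begin{equation}\label{int}
\int_M\Xi=0,\qquad \int_Mu\,\Xi=3\int_Mu\,\|dQ\|^2.
\end{equation}
\end{prop}

\begin{proof}
We write $\Xi$ as a divergence. Since $d\tr B=5b\nu+dQ$, expanding the square gives
\begin{equation}\label{w1}
\|C\|^2-\|dQ\|^2=\|\LC B\|^2-\|d\tr B\|^2+10b^2W+4bq.
\end{equation}
Put $Z_0=\frac12d\|B\|^2-B(d\tr B)$. Berger's formula for Codazzi tensors (see \cite[Chapter~16]{Be}) reads
\begin{equation}\label{w2}
\dv Z_0=\|\LC B\|^2-\|d\tr B\|^2+\sum_{i<j}K_{ij}(p_i-p_j)^2.
\end{equation}
By \eqref{sk} and \eqref{dQ} we have $\sigma_2(P)=s_2-W$ and $\det P=s_3-q$. Therefore
\begin{equation}\label{w3}
\sum_{i<j}K_{ij}(p_i-p_j)^2=b^2(2s_1^2-6s_2+6W)+b(s_1s_2-s_1W-9s_3+9q).
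\end{equation}

Let $P^\#=P^2-s_1P+\sigma_2(P)g$ be the adjugate of $P$, and define $B^\#$ in the same way. The Newton tensors $(\tr B)g-B$ and $B^\#$ of a Codazzi tensor are divergence free. From
\[
P^\#=B^\#-3b\big((\tr B)g-B\big)+9b^2g
\]
we get $\dv P^\#=3b(s_1\nu-dQ)$. For the vector field $Y=P^\#(\nu)+W\nu$ this gives
\begin{equation}\label{w4}
\begin{split}
\dv Y&=3b(s_1W-q)+b\big(3\det P-s_1\sigma_2(P)\big)+2bq-4bs_1W\\
&=b(3s_3-s_1s_2-4q).
\end{split}
\end{equation}
We also have
\begin{equation}\label{w5}
\dv(bs_1\nu)=bs_1W+4b^2W-bq-2b^2s_1^2.
\end{equation}
Combining \eqref{w1}--\eqref{w5} with \eqref{divQ}, we obtain
\[
\Xi=\dv Z,\qquad Z=Z_0+Y+bs_1\nu-3b\,dQ.
\]
This proves the first equality in \eqref{int}.

For the second one we use $du=-u\nu$, which gives $\int_Mu\,\Xi=\int_Mu\,g(\nu,Z)$. From \eqref{scal}, \eqref{sk} and \eqref{dQ} we find
\begin{gather*}
\|B\|^2=11b^2+2bQ+Q^2-2s_2-2\lambda,\qquad B(\nu)=3b\nu-dQ,\\
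g(\nu,Y)=\|dQ\|^2-s_1q+s_2W.
\end{gather*}
Substitution yields
\begin{equation}\label{w6}
g(\nu,Z)=2\|dQ\|^2+(2Q-4b)q+s_2W-g(\nu,ds_2).
\end{equation}
Integrate by parts twice, applying \eqref{divQ} in between:
\begin{equation}\label{w7}
\begin{split}
\int_Mu\big(s_2W-g(\nu,ds_2)\big)&=\int_Mus_2\Delta f=\int_M(4u-Qu^2)\dv(b\,dQ)\\
&=\int_M\big((4-2Qu)q+u\|dQ\|^2\big).
\end{split}
\end{equation}
When \eqref{w6} is multiplied by $u$ and integrated, the terms containing $q$ cancel in view of \eqref{w7}. What remains is the second equality in \eqref{int}.
\end{proof}

\subsection{Proof of Theorem~\ref{det}}

Since $s_3\le0$, the function $D=\|C^0\|^2-6bs_3$ is non-negative. By \eqref{C0} we have $D=\Xi+\frac25\|dQ\|^2$, so \eqref{int} takes the form
\[
\int_MD=\frac25\int_M\|dQ\|^2,\qquad \int_MuD=\frac{17}5\int_Mu\,\|dQ\|^2.
\]
Consequently
\[
17\,\min u\int_M\|dQ\|^2\le2\,\max u\int_M\|dQ\|^2.
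\]
The hypothesis on the torsion says that $2\max u<17\min u$. Hence $dQ=0$, and the soliton is standard by Lemma~\ref{const}. \qed

\subsection{Proof of Corollary~\ref{cflat} and Corollary~\ref{four}}

\begin{proof}[Proof of Corollary~\ref{cflat}]
If $Scal^g$ is constant, then condition e) of Theorem~\ref{main} holds and $Q$ is constant. The equation $Scal^g=14b^2-2bQ$ now shows that $b$ is constant.

Suppose that $g$ is locally conformally flat. Its Schouten tensor has the form $bB+\varphi g$ for a function $\varphi$, and both this tensor and $B$ are Codazzi. In a frame where $B$ has eigenvalues $\beta_i$ this gives $b\beta_i\nu_k+e_k(\varphi)=0$ for $i\ne k$. Thus $\nu_k\neq0$ forces the two eigenvalues $\beta_i$ with $i\ne k$ to coincide. It follows that wherever $\nu\neq0$, it is an eigenvector of $B$ and the level surfaces are umbilic. By Theorem~\ref{main} the function $Q$ is constant. At a regular point of $f$ we would then have $\kappa_1\kappa_2=-b^2<0$, which contradicts umbilicity.

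In both cases $f$ is constant. Hence $Ric^g=2b^2g$ and $\Rb=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{four}]
We reduce to dimension three by a splitting argument, compare \cite[Section~2]{St2}. By \eqref{sol} the 1-form $e^{-f}*T$ is closed. It is not exact, because $dT=0$ and $\int_Me^{-f}T\wedge*T>0$. Weighted Hodge theory gives a cohomologous 1-form $\alpha\neq0$ with $\delta(e^{-f}\alpha)=0$. The weighted Bochner formula \cite{Lo} and \eqref{sol} yield
\[
\int_M\Big(\|\LC\alpha\|^2+\frac14T^2(\alpha,\alpha)\Big)e^{-f}=0.
\]
So $\alpha$ is parallel and $\alpha\lrcorner T=0$. Equation \eqref{sol} gives $\Hess f(\alpha,\cdot)=0$. The function $g(\alpha,df)$ is therefore constant, and it vanishes since $f$ has a critical point. As $T$ is closed, it is also invariant under the flow of $\alpha$.

Hence the universal cover is $\mathbb R\times N$, with $T$ and $f$ pulled back from a complete 3-dimensional soliton $N$. On $N$ the function $f$ is bounded, and $Ric^g+\Hess f=2b^2g$ has a positive lower bound. The Myers theorem for bounded potentials \cite{WW} shows that $N$ is compact. Each hypothesis of the corollary passes to $N$, and Theorem~\ref{main} applies.
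\end{proof}

\end{document}
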